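# One grammar for the reachability relation of a timed pushdown automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente and Lasota proved that the reachability relation of a timed pushdown automaton, including transition counts, is effectively definable in existential linear arithmetic. Their proof is a chain of automaton transformations and yields a formula of doubly exponential size. We give a direct proof: we write down one context-free grammar and verify it by one induction, using three elementary lemmas about tuples of numbers. The proof covers the full model and yields a formula of singly exponential size.

## 1. Introduction

**Previous results.** Comon and Jurski [CJ99] proved that the reachability relation of a timed automaton is definable in linear arithmetic. Other proofs followed [Di02, QSW17], including a very short one by Fränzle, Quaas, Shirmohammadi and Worrell [FQSW19]. Dang [Da03] treated an untimed stack. For several models with a timed stack, nonemptiness is decidable in exponential time [AAS12, UM15, AGK18, AGJK19].

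The reachability relation for a timed stack was obtained by Clemente and Lasota [CL18], who later simplified their proof [CL21, Theorem 1]. The latter is the simplest proof I know of. It has five stages:

1. Quantifier elimination makes every push copy the control clocks ("push-copy" automata).
2. Two further constructions remove upper and lower bounds from pop constraints.
3. Clock memorisation ensures that every clock is reset.
4. Another construction removes the remaining non-fractional constraints.
5. A second quantifier elimination yields a grammar, to which Parikh's theorem is applied.

The resulting formula is doubly exponential in general, and singly exponential for push-copy automata [CL21, Section 7].

**What is new.** We build the grammar directly from the given automaton, without rewriting any constraint or adding any clock. We also improve the bound from doubly to singly exponential for all timed pushdown automata.

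The idea is to record, for each clock, the time at which it was zero, and to divide time into long "days". A nonterminal describes the two ends of a piece of a run, with differences between days recorded only up to a threshold. Truncated differences cannot in general be added, since "large minus large" is undetermined. But when two pieces of a run are concatenated, the moment at which they meet separates the old times from the new ones. So we only ever add nonnegative differences.

**Borrowed ideas.** Reset times in place of clock values appear in [Di02]. Separating integer and fractional parts goes back to [AD94], and our "warps" are timed automorphisms in the sense of [BL12]. Relating the two ends of a piece of a run is in the spirit of the shadow clocks of [AAS12] and the tree automata of [AGK18]. Recovering integer parts by counting ticks comes from [QSW17, CL18, FQSW19], and the overall plan of ending with a grammar is that of [CL21]. Lemma 4 is the usual Ehrenfeucht–Fraïssé argument for discrete orders.

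We use two standard facts about untimed languages, and no other outside result.

* **(F1)** [BPS61] From a context-free grammar and a nondeterministic finite automaton, one can compute in polynomial time a grammar for the intersection of their languages.
* **(F2)** [VSS05, Theorem 4] From a context-free grammar, one can compute in polynomial time an existential Presburger formula defining its Parikh image, that is, the set of letter-count vectors of its words.

## 2. The theorem

The model is that of [CL21]. Time ranges over $\mathbb T$, which may be $\mathbb Q$ or $\mathbb R$. Write $\{a\}=a-\lfloor a\rfloor$. A *clock constraint* is a Boolean combination of atoms

$$
\alpha-\beta\le k,\qquad
\lfloor \alpha\rfloor-\lfloor \beta\rfloor\le k,\qquad
\lfloor \alpha\rfloor-\lfloor \beta\rfloor\equiv k \pmod \ell,\qquad
\{\alpha\}\le\{\beta\}.
\tag{1}
$$

Here $k$ and $\ell\ge1$ are integers written in binary, and each of $\alpha,\beta$ is a clock or the constant $0$. Taking $\beta=0$ gives the non-diagonal constraints, including $\{\alpha\}=0$.

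A *timed pushdown automaton* (TPDA) $\mathcal P$ has finitely many locations and stack symbols, control clocks $x_1,\dots,x_n$, stack clocks $z_1,\dots,z_m$, and a finite set $\Delta$ of transitions $(p,\mathrm{op},q)$. Every symbol on the stack carries its own copy of the stack clocks. All clock values are nonnegative. The operations are:

* $\mathrm{elapse}$: add an arbitrary $d\ge0$ to all clocks, including all those on the stack.
* $\mathrm{read}(a)$: read an input letter or $\varepsilon$, leaving clocks and stack unchanged.
* $\mathrm{test}(\psi)$: require that the control clocks satisfy $\psi$.
* $\mathrm{reset}(Y)$: set the control clocks in $Y$ to $0$.
* $\mathrm{push}(\gamma:\psi)$: push $\gamma$ with any stack clock values that, together with the control clocks, satisfy $\psi$.
* $\mathrm{pop}(\gamma:\psi)$: pop $\gamma$, provided that its clocks and the control clocks satisfy $\psi$.

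The *reachability relation* $R_{pq}$ is the set of triples $(\mu,f,\nu)\in\mathbb T_{\ge0}^n\times\mathbb N^\Delta\times\mathbb T_{\ge0}^n$ for which some run

* starts in $p$ with clock values $\mu$ and empty stack,
* ends in $q$ with clock values $\nu$ and empty stack, and
* uses each transition $\delta$ exactly $f_\delta$ times.

*Linear arithmetic* is the first-order logic of $(\mathbb T,+,\le,\lfloor\cdot\rfloor)$, with integer constants and coefficients.

Fix an integer $M\ge2$ that is a multiple of every modulus $\ell$ in $\mathcal P$ and exceeds $|k|$ for every constant $k$ in $\mathcal P$. We can take $M=2^{O(|\mathcal P|)}$. Let $C=n+m+1$.

> **Theorem 1.** Given a TPDA $\mathcal P$ and locations $p,q$, one can compute an existential formula of linear arithmetic that defines $R_{pq}$, in time $|\mathcal P|^{O(1)}(CM)^{O(C)}\le 2^{O(|\mathcal P|^2)}$.

For $\mathbb T=\mathbb Q$ the formula may equally be evaluated over $\mathbb R$. Indeed, fix its rational arguments, the values of its floors and the truth values of its atoms. What remains is a rational linear system, which has a rational solution if it has a real one.

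## 3. Stamps, days and ticks

**Stamps.** The *stamp* of a clock is the current time minus the clock's value. Stamps may be negative. We describe the control clocks by a *frame*: a tuple $u=(u_0,\dots,u_n)\in\mathbb T^{n+1}$ with $u_i\le u_0$ for all $i$. Here $u_0$ is the current time and $u_i$ is the stamp of $x_i$. A stack symbol carries a tuple of stamps $\zeta\in\mathbb T^m$.

Write $\psi[u]$ and $\psi[u,\zeta]$ for the constraint $\psi$ evaluated at $x_i=u_0-u_i$ and $z_j=u_0-\zeta_j$. Elapsing time now changes only $u_0$, and resetting $x_i$ sets $u_i:=u_0$. A push chooses stamps $\zeta_j\le u_0$, which never change afterwards.

**Days.** For $a\in\mathbb T$ write

$$a=M\cdot\operatorname{day}(a)+\operatorname{phase}(a),\qquad \operatorname{day}(a)\in\mathbb Z,\quad 0\le\operatorname{phase}(a)<M.$$

**Ticks.** Replace each transition $\delta=(p,\mathrm{elapse},q)$ by a fresh location with three transitions:

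* an idle transition into it from $p$, which keeps the name $\delta$;
* an unnamed loop, called a *wait*, which lets any duration in $[0,1]$ elapse;
* an unnamed idle transition to $q$.

This does not change $R_{pq}$ for the original locations.

The *trace* of a run is a word over $\Delta\cup\{\checkmark\}$. A named transition contributes its name. A wait contributes the *tick* $\checkmark$ if it increases $\operatorname{day}(u_0)$, necessarily by one. All other steps contribute nothing. We write

$$(p,u)\xrightarrow{w}(q,v)$$

if there is a run with trace $w$ from $(p,u)$ to $(q,v)$ that starts and ends with empty stack. For such a run, the days of $v$ are determined by $u$ and $w$:

$$
\operatorname{day}(v_i)=
\begin{cases}
\operatorname{day}(u_0)+\#\{\text{ticks in }w\} & \text{if } i=0,\\
\operatorname{day}(u_0)+\#\{\text{ticks before the last reset of }x_i\} & \text{if } w\text{ resets }x_i,\\
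\operatorname{day}(u_i) & \text{otherwise.}
\end{cases}
\tag{2}
$$

## 4. Three lemmas about tuples

For $K\ge2$ let $\operatorname{clip}_K(d)=\max(-K,\min(K,d))$. Clipping preserves signs, and

$$\operatorname{clip}_K(d+e)=\operatorname{clip}_K(\operatorname{clip}_K d+\operatorname{clip}_K e)\qquad\text{for } d,e\ge0.\tag{3}$$

For tuples $a,a'$ over $\mathbb T$ of equal length, write $a\approx_K a'$ if, for all $i,j$,

$$\operatorname{phase}(a_i)=\operatorname{phase}(a'_i),\qquad
\operatorname{clip}_K(\operatorname{day}a_i-\operatorname{day}a_j)=\operatorname{clip}_K(\operatorname{day}a'_i-\operatorname{day}a'_j).$$

This equivalence preserves order and equality between entries, and survives deleting or repeating entries. Put

$$N=2(m+1),$$

and write $\approx$ for $\approx_N$. Note that $\approx$ implies $\approx_2$.

The *type* of a tuple $a$ consists of the following finite data:

* the numbers $\operatorname{clip}_N(\operatorname{day}a_i-\operatorname{day}a_j)$;
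* the integers $\lfloor\operatorname{phase}(a_i)\rfloor$;
* the ordering, with ties, of $0$ and the fractional parts $\{a_i\}$.

A *warp* is an increasing bijection $h:\mathbb T\to\mathbb T$ with $h(0)=0$ and $h(t+1)=h(t)+1$. Since $h(t)=\lfloor t\rfloor+h(\{t\})$, applying a warp to all entries of a tuple preserves its type. Conversely,

$$\text{if $a$ and $a'$ have the same type, then $h(a)\approx a'$ for some warp $h$.}\tag{4}$$

To see this, take the piecewise linear bijection of $[0,1]$ that fixes $0$ and $1$ and sends each $\{a_i\}$ to $\{a'_i\}$, and extend it by $h(t+1)=h(t)+1$.

A *guard* on a tuple is a Boolean combination of atoms (1) with $|k|<M$ and $\ell\mid M$, where in each atom $\alpha=t-a$ and $\beta=t-b$ for some entries $t,a,b$ of the tuple. The constraints $\psi[u]$ and $\psi[u,\zeta]$ of $\mathcal P$ are guards. So are the comparisons $b\le a$ and $b\le a+1$, because $\alpha-\beta=b-a$.

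**Lemma 2 (invariance).** *The truth of a guard is preserved by warps and by $\approx_2$. Hence it depends only on the type of the tuple.*

*Proof.* For a warp $h$ and any integer $k$, we have $b\le a+k$ if and only if $h(b)\le h(a)+k$. So $h$ preserves the first kind of atom. It also preserves $\lfloor t-a\rfloor=\max\{k: a\le t-k\}$, and hence the second and third kinds. The fourth kind is equivalent to $\alpha-\beta\le\lfloor\alpha\rfloor-\lfloor\beta\rfloor$, so it is preserved too.

Passing to a $\approx_2$-equivalent tuple changes $\alpha$ and $\beta$ by multiples of $M$. This preserves the third and fourth kinds. For the first two kinds there are two cases.

* If $|\operatorname{day}b-\operatorname{day}a|\le1$, then $\alpha-\beta=b-a$ is unchanged. So is $\lfloor\alpha\rfloor-\lfloor\beta\rfloor=\alpha-\beta-\{\alpha\}+\{\beta\}$.
* Otherwise $\alpha-\beta>M$ in both tuples, or $\alpha-\beta<-M$ in both. Accordingly $\lfloor\alpha\rfloor-\lfloor\beta\rfloor$ is at least $M$ in both, or at most $-M$ in both. Since $|k|<M$, the truth values agree.

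The last claim follows from (4). ∎

**Lemma 3 (gluing).** *Let $a,b,c$ be tuples and let $t$ be an entry of $b$. Suppose that every entry of $a$ is at most $t$, and that every entry of $c$ is at least $t$ or is an entry of $b$. If $(a,b)\approx(a',b')$ and $(b,c)\approx(b',c')$, then $(a,b,c)\approx(a',b',c')$.*

*Proof.* Only the differences $\operatorname{day}c_j-\operatorname{day}a_i$ need checking. If $c_j$ is an entry of $b$, then $c'_j$ is the corresponding entry of $b'$, and we use $(a,b)\approx(a',b')$. Otherwise write

$$\operatorname{day}c_j-\operatorname{day}a_i=(\operatorname{day}c_j-\operatorname{day}t)+(\operatorname{day}t-\operatorname{day}a_i).$$

Both summands are nonnegative, and both agree with their primed counterparts after clipping. Apply (3). ∎

**Lemma 4 (insertion).** *Let $a\approx a'$ be nonempty tuples. For every $\zeta\in\mathbb T^m$ there is $\zeta'\in\mathbb T^m$ with $(a,\zeta)\approx_2(a',\zeta')$.*

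*Proof.* Let $D$ and $D'$ be the sets of days of $a$ and $a'$. The map $\operatorname{day}a_i\mapsto\operatorname{day}a'_i$ is an increasing bijection from $D$ to $D'$. Corresponding gaps between consecutive elements have equal lengths, or both have length at least $N$.

We extend this map to the days of $\zeta$ so that distances between consecutive points agree after clipping at $2$. Below $\min D$, above $\max D$, and inside gaps of equal length, copy the distances.

Any other gap has length at least $2(m+1)$, and the days of $\zeta$ cut it into at most $m+1$ pieces. So some piece has length at least $2$. Shorten every piece longer than $2$ to length $2$. The total is now at most $N$. Then lengthen one piece of length $2$ until the total equals the length of the corresponding gap of $D'$.

Give $\zeta'$ the resulting days and the phases of $\zeta$. By (3), all day differences agree after clipping at $2$. ∎

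## 5. The grammar

We start with the usual grammar of a pushdown automaton. Here it is infinite, because its nonterminals $(p,u,q,v)$ contain frames. For locations $p,q,r,s$ and frames $u,y,v$, its *rules* are as follows.

* **(R0)** $(p,u,p,u)\to\varepsilon$.
* **(R1)** $(p,u,q,v)\to w$, if a single step other than a push or pop leads from $(p,u)$ to $(q,v)$ with trace $w$.
* **(R2)** $(p,u,q,v)\to(p,u,r,y)\,(r,y,q,v)$, if $u_0\le y_0$ and, for each $i$, either $v_i=y_i$ or $v_i\ge y_0$.
* **(R3)** $(p,u,q,v)\to\delta\,(r,u,s,v)\,\delta'$, if $\delta=(p,\mathrm{push}(\gamma:\psi),r)$ and $\delta'=(s,\mathrm{pop}(\gamma:\chi),q)$ are transitions, and $\zeta\in\mathbb T^m$ satisfies $\psi[u,\zeta]$, $\chi[v,\zeta]$ and $\zeta_j\le u_0$ for all $j$.

Now replace each $(p,u,q,v)$ by

$$\langle p,u,q,v\rangle:=(p,\operatorname{type}(u,v),q).$$

Every rule becomes a *production*. These productions form a finite context-free grammar $G$ over $\Delta\cup\{\checkmark\}$.

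A rule is specified by some locations and transitions, together with one tuple of numbers: $u$, $(u,v)$, $(u,y,v)$ or $(u,v,\zeta)$. All conditions on this tuple, including being made of frames, are guards. The trace of a wait is determined by $\operatorname{day}v_0-\operatorname{day}u_0\in\{0,1\}$, which the type records. So Lemma 2 gives:

> **(∗)** Replacing the tuple of a rule by a tuple of the same type yields a rule with the same production.

**Lemma 5 (lifting).** *Let $u,v,u'$ be frames. If $\langle p,u,q,v\rangle$ derives the terminal word $w$ in $G$ and $u'\approx u$, then there is a frame $v'$ with*

$$(u',v')\approx(u,v)\qquad\text{and}\qquad(p,u')\xrightarrow{w}(q,v').$$

*Proof.* We use induction on the length of the derivation.

The first production comes from a rule with left side $(p,\hat u,q,\hat v)$, where $(\hat u,\hat v)$ has the type of $(u,v)$. By (4), choose a warp $h$ with $h(\hat u,\hat v)\approx(u,v)$, and apply it to the whole tuple of the rule. By (∗) the result is a rule with the same production. Neither the hypothesis nor the conclusion of the lemma changes when $(u,v)$ is replaced by a $\approx$-equivalent pair. So we may assume that the left side of the rule is $(p,u,q,v)$ itself.

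**(R0)** Take $v'=u'$.

**(R1)** Take the same step from $u'$, with the same duration if it is a wait, and call the result $v'$. A test is still enabled, by Lemma 2.

If the step is not a wait, then $v$ consists of copies of entries of $u$, and $v'$ consists of the corresponding entries of $u'$. Hence $(u',v')\approx(u,v)$.

If it is a wait, then $u'_0-u_0=v'_0-v_0$ is a multiple of $M$. So the trace is the same, and $(u'_0,v'_0)\approx(u_0,v_0)$. Lemma 3 with $a=u$, $b=(u_0)$ and $c=(v_0)$ gives $(u',v'_0)\approx(u,v_0)$. A wait changes no other entry, so $(u',v')\approx(u,v)$.

**(R2)** Write $w=w_1w_2$ according to the two subderivations. The induction hypothesis gives $y'$ with

$$(u',y')\approx(u,y),\qquad (p,u')\xrightarrow{w_1}(r,y').$$

In particular $y'\approx y$, so the induction hypothesis also gives $v'$ with

$$(y',v')\approx(y,v),\qquad (r,y')\xrightarrow{w_2}(q,v').$$

Concatenate the two runs. The side condition of (R2) lets us apply Lemma 3 with $t=y_0$, which gives $(u',y',v')\approx(u,y,v)$.

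**(R3)** Write $w=\delta w_1\delta'$. The induction hypothesis gives $v'$ with $(u',v')\approx(u,v)$ and $(r,u')\xrightarrow{w_1}(s,v')$. Lemma 4 gives $\zeta'$ with $(u',v',\zeta')\approx_2(u,v,\zeta)$. By Lemma 2 we have $\psi[u',\zeta']$, $\chi[v',\zeta']$ and $\zeta'_j\le u'_0$ for all $j$. So we can push $\gamma$ with stamps $\zeta'$, perform the inner run above it, and pop it. ∎

**Proposition 6.** *For all locations $p,q$, frames $u,v$ and words $w$,*

$$(p,u)\xrightarrow{w}(q,v)\quad\iff\quad\langle p,u,q,v\rangle\text{ derives }w\text{ in }G\text{, and (2) holds.}$$

*Proof.* ($\Rightarrow$) We have already noted (2). A run from empty stack to empty stack has one of four forms: it is empty; it is a single non-stack step; it is a concatenation of two shorter such runs; or it is such a run enclosed by a push and its matching pop. These are the rules (R0)–(R3). The side condition of (R2) holds because time never decreases. So the rules derive $w$ from $(p,u,q,v)$, and passing to types gives a derivation in $G$.

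($\Leftarrow$) Lemma 5 with $u'=u$ gives a run $(p,u)\xrightarrow{w}(q,v')$ in which $v'$ has the same phases as $v$. Both $v$ and $v'$ satisfy (2), so they also have the same days. Hence $v'=v$. ∎

## 6. Proof of Theorem 1

**Computing $G$.** The tuple of a rule has at most $\kappa=3(n+1)+m$ entries. Without changing its type, we can

* shift its days so that the least is $0$,
* shorten to $N$ every longer gap between consecutive days, and
* move its fractional parts to multiples of $1/(\kappa+1)$.

All entries are then multiples of $1/(\kappa+1)$ in $[0,\kappa NM)$. By (∗), we obtain every production by enumerating the tuples on this grid and evaluating the side conditions. This takes time $|\mathcal P|^{O(1)}(CM)^{O(C)}$.

**Counting ticks.** To express (2) through letter counts, *mark* each tick of a word as $\checkmark_Y$, where $Y$ is the set of control clocks reset later in the word.

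Correctly marked words are recognised by a nondeterministic automaton whose states are the $2^n$ sets $Y$. All states are initial, and only $\emptyset$ is final. Its transitions are

$$Y\xrightarrow{\checkmark_Y}Y\qquad\text{and}\qquad Y\cup Y_\delta\xrightarrow{\ \delta\ }Y,$$

where $Y_\delta$ is the set of clocks reset by $\delta$.

Let $(p,\tau,q)$ be a nonterminal of $G$. Allow $\checkmark$ to be rewritten to any $\checkmark_Y$, intersect with the automaton by (F1), and apply (F2). This gives an existential Presburger formula $\pi_\tau(f,g)$. It says that $(p,\tau,q)$ derives a word whose marked version has $f_\delta$ occurrences of each $\delta$ and $g_Y$ occurrences of each $\checkmark_Y$. We regard $\pi_\tau$ as a formula of linear arithmetic by requiring its variables to be integers.

**The formula.** We may start every run at time $0$. Use the abbreviations

$$u=(0,-\mu_1,\dots,-\mu_n),\qquad v=(t,\,t-\nu_1,\dots,t-\nu_n),\qquad \rho_i=\sum_{\delta:\,x_i\in Y_\delta}f_\delta.$$

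Thus $\rho_i$ counts the resets of $x_i$. By Proposition 6, $(\mu,f,\nu)\in R_{pq}$ if and only if $\mu,\nu\ge0$ and there exist $t$ and $(g_Y)_Y$ such that

$$
\begin{aligned}
&\bigvee_{\tau}\Big(\operatorname{type}(u,v)=\tau\ \wedge\ \pi_\tau(f,g)\Big)\\
\wedge\ \ &\operatorname{day}(t)=\sum_Y g_Y\\
\wedge\ \ &\bigwedge_{i=1}^n\Big(\big(\rho_i>0\wedge\operatorname{day}(v_i)=\sum_{Y\ni x_i}g_Y\big)\ \vee\ \big(\rho_i=0\wedge\operatorname{day}(v_i)=\operatorname{day}(u_i)\big)\Big).
\end{aligned}
$$

The disjunction ranges over the nonterminals $(p,\tau,q)$ of $G$. The last two lines are exactly (2).

For each entry $a$ of $(u,v)$, represent $\operatorname{day}(a)$ by an existentially quantified integer $d$ with $Md\le a<Md+M$. Then $\lfloor\operatorname{phase}(a)\rfloor=\lfloor a\rfloor-Md$, and "$\operatorname{type}(u,v)=\tau$" is a conjunction of $O(C^2)$ linear comparisons between days, floors and fractional parts.

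So the formula is existential. It is computed in time polynomial in $|\mathcal P|$, $|G|$ and $2^n$, which gives the stated bound. ∎

## 7. Consequences and comparison

**Corollary 7.** *The untimed language of a TPDA is generated by a context-free grammar computable in exponential time. Nonemptiness of TPDA is in EXPTIME.*

*Proof.* By Proposition 6 and Lemma 5, the traces of runs from $p$ to $q$ are exactly the words derived from the nonterminals $(p,\tau,q)$. If the clocks must start at zero, keep only the types in which $u_0=\dots=u_n$. This condition is a guard, so it is a property of the type. Map each transition to the letter it reads, if any, and erase the ticks. Emptiness of a grammar is decidable in polynomial time. ∎

Context-freeness is due to [CL18, CL21]. The EXPTIME bound is stated in [CL21] for push-copy automata, together with a matching lower bound.

The table shows what replaces each part of the earlier proof.

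| Difficulty | In [CL21] | Here |
|---|---|---|
| Guessed stack clock values | Quantifier elimination and the push-copy construction | Lemma 4 |
| Integer bounds at a pop | Two constructions with extra clocks, each with soundness and completeness inductions | Lemma 3 |
| Modular and remaining integral constraints | Reduction to fractional TPDA | Lemma 2 |
| Fractional constraints | Clock difference relations and their quantifier elimination | One warp in Lemma 5 |
| Clocks that are never reset | Clock memorisation | Last case of (2) |
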